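# A short proof of Bertin's theorem on the stack of hyperelliptic curves in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertin showed that in characteristic two the stack of smooth hyperelliptic curves of genus $g$ is the quotient, by a non-reductive group, of the complement of an irreducible hypersurface in $\mathbb A^{3g+5}$. He deduced that its Picard group is cyclic of order $4g+2$ or $8g+4$. We give a short, self-contained proof for every $g\ge1$, and obtain the quotient presentation over $\mathbb Z$.

## 1. The theorem

Fix $g\ge1$ and put $m=g+1$. An object of $\mathcal H_g$ over a scheme $S$ is a pair $(C,\tau)$, where:

- $C\to S$ is smooth and proper, and its geometric fibres are connected curves of genus $g$;
- $\tau$ is an $S$-involution with $C_s/\tau\cong\mathbb P^1$ for every geometric point $s$.

Morphisms are cartesian squares commuting with the involutions. For $g\ge2$ commutation is automatic, because the involution is unique on geometric fibres and the automorphism scheme is unramified.

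Let $V_n$ be the affine space over $\mathbb Z$ of forms of degree $n$ in $x,y$. Write a point $(A,B)$ of $\mathbb A=V_m\times V_{2m}\cong\mathbb A^{3g+5}$ as an equation
$$f=z^2+Az-B,\qquad A=a_0x^m+\dots+a_my^m .$$
It defines a double cover $C_f\to\mathbb P^1$ inside the total space $T$ of $\mathcal O(m)$, whose coordinates are $(x,y,z)\sim(\lambda x,\lambda y,\lambda^mz)$ with $(x,y)\ne0$. Let $X\subset\mathbb A$ be the locus where $C_f$ is smooth. It is open, since the family of all $C_f$ is proper and flat.

Let $\Gamma=V_m\rtimes \mathrm{GL}_2$ be the group of substitutions
$$\gamma(x,y,z)=\bigl(M(x,y),\ z+h(x,y)\bigr),\qquad M\in \mathrm{GL}_2,\ h\in V_m .$$
It acts on $T$, and on $X$ by $f\mapsto f\circ\gamma$. The scalar matrices in the group scheme $\mu_m$ act trivially on both. Put
$$G=\Gamma/\mu_m=V_m\rtimes(\mathrm{GL}_2/\mu_m).$$
This group is smooth and affine over $\mathbb Z$, of relative dimension $g+6$. Indeed, for $m$ odd, $\mathrm{GL}_2/\mu_m\cong \mathrm{GL}_2$ via $M\mapsto(\det M)^{(m-1)/2}M$. For $m$ even, it is $\mathbb G_m\times \mathrm{PGL}_2$ via $M\mapsto((\det M)^{m/2},[M])$.

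**Theorem.**

**(a)** *The rule $f\mapsto(C_f,\ z\mapsto-z-A)$ induces an isomorphism $[X/G]\cong\mathcal H_g$ over $\mathbb Z$. In particular, $\mathcal H_g$ is an algebraic stack, smooth over $\mathbb Z$ of relative dimension $2g-1$.*

*Now let $k$ be any field of characteristic two.*

**(b)** *There is an absolutely irreducible polynomial $\Delta$ over $\mathbb F_2$ such that*
$$\operatorname{Res}_{m,4m-2}(A,\ A_x^2B+B_x^2)=a_0^2\,\Delta,\qquad X_k=\{\Delta\ne0\},$$
*where subscripts $x$ denote partial derivatives. It satisfies $\Delta(f\circ\gamma)=(\det M)^{m(4m-2)}\Delta(f)$.*

**(c)** *The group $\operatorname{Pic}(\mathcal H_{g,k})$ is cyclic, of order $4g+2$ for $g$ even and $8g+4$ for $g$ odd.*

### Previous work

For $k$ algebraically closed of characteristic two, these statements are Theorems 4.2, 3.6 and 5.2 of Bertin [B], together with his Lemma 3.4. He calls (a) his main result. He also deduces smoothness over $\mathbb Z$, taking the existence of the algebraic stack over $\mathbb Z$ as known. His is the only proof I know of all three statements in every genus.

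Away from characteristic two, the presentation is due to Vistoli [V] for $g=2$ and to Arsie and Vistoli [AV] in general. The latter compute the Picard group when the characteristic does not divide $2g+2$; see also [GV]. Lønsted and Kleiman [LK] give the foundations for hyperelliptic families, including compatibility of $C/\tau$ with base change. The equations and substitutions above are classical; see [L]. Cléry and van der Geer [CG] use a presentation for $g=2$ in characteristic two.

### What is new

The contribution is a simpler proof, which quotes no result about families of hyperelliptic curves or about discriminants. The main change of method is to define $\Delta$ as the reduced equation of the singular locus. It is then irreducible and semi-invariant from the start, and one line of equations identifies it with a factor of the resultant.

| Step | In [B] | Here |
|---|---|---|
| Flatness and base change for $C\to C/\tau$ | Quoted | Proved by one divided difference |
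| The quotient presentation | Classifying stacks of twisted bundles, a universal linearising group, and the structure of that group (2.1, 2.2, 4.1) | An isomorphism of curves is a substitution |
| Irreducibility of the singular locus | Closures and dimension counts (3.6) | It is the image of an affine space |
| Irreducibility of $\Delta$ | Factorisation over the splitting algebra of $A$, comparison of coefficients, and a norm (3.6) | The resultant equals $c$ on a line with parameter $c$ |
| Semi-invariance of $\Delta$, and line bundles | Checks on generators of the group (3.4); Rosenlicht's theorem and an exact sequence (5.1) | One observation on units gives both |

From [B] I keep the splitting argument in Step 2 below, the resultant, and the translation of a singular point to $z=0$. Computing the Picard group as characters modulo the weight of $\Delta$ is the method of [V, AV]. Divided differences are familiar from reflection groups [D], and Király and Lütkebohmert [KL] use them for cyclic actions on normal local rings. Lemma 1 applies that idea over an arbitrary base. Parametrising singular equations by their singular point is the usual approach to discriminants [GKZ].

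## 2. The presentation: proof of (a)

We use four general facts.

1. On a smooth $S$-scheme, a function that is a non-zero-divisor on every fibre is a non-zero-divisor, and remains one after any base change [EGA, 11.3.7].
2. Let $Y\to Z$ be a finite locally free surjection of $S$-schemes. If $Y$ is smooth and proper over $S$, so is $Z$. Smoothness is [EGA, 17.7.5, 17.7.7], and properness then passes along the finite surjection.
3. A fibrewise ample line bundle on a smooth proper $S$-scheme is relatively ample [EGA, 9.6.4]. Such polarised schemes satisfy effective fppf descent, and have quotients by finite groups, given locally by rings of invariants [SGA1, VIII.7.8, V.1.8].
4. A smooth proper family with geometric fibres $\mathbb P^1$ is étale locally $\mathbb P^1_S$. Locally on $S$, every line bundle on $\mathbb P^1_S$ is some $\mathcal O(n)$, and every automorphism is given by a matrix, unique up to a unit.

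Let $(C,\tau)\in\mathcal H_g(S)$, and let $F\subset C$ be the fixed scheme of $\tau$. It is the inverse image under $(\mathrm{id},\tau)$ of the diagonal of $C\times_SC$, which is a Cartier divisor. So the ideal $I$ of $F$ is locally principal. Since $g\ge1$, the involution is not the identity on any geometric fibre. By fact 1, $F$ is a Cartier divisor and remains one after base change.

The divisor $F$ meets every geometric fibre, because $\mathbb P^1$ has no connected étale double cover. Thus $\mathcal O_C(F)$ is relatively ample, and it is functorial in $(C,\tau)$. By fact 3, $\mathcal H_g$ is an fppf stack and the quotient $\pi:C\to D=C/\tau$ exists.

**Lemma 1.** *Locally on $D$, the module $\pi_*\mathcal O_C$ has a basis $1,t$ with $t-\tau t$ a non-zero-divisor. The morphism $D\to S$ is smooth and proper, with geometric fibres $\mathbb P^1$.*

*Proof.* Assume $S$ affine, and let $\operatorname{Spec}E$ be a $\tau$-stable affine neighbourhood of a point $p\in C$. There $I$ is generated by the elements $r-\tau r$ with $r\in E$. Since $I_p$ is principal, Nakayama's lemma shows that one of them, say $d=t-\tau t$, generates $I_p$. As $\tau d=-d$, the open set where $d$ generates $I$ is $\tau$-stable. After shrinking $\operatorname{Spec}E^\tau$, we therefore have $I=dE$, with $d$ a non-zero-divisor.

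For $r\in E$ put
$$b=\frac{r-\tau r}{t-\tau t},\qquad a=r-bt .$$
The numerator and denominator both change sign under $\tau$, so $b$ is invariant. So is $a$, since $a-\tau a=(r-\tau r)-bd=0$. Conversely, for any invariant $a$ and $b$,
$$(1-\tau)(a+bt)=bd. \tag{1}$$
Hence the expression $r=a+bt$ is unique, and $E=E^\tau\oplus E^\tau t$.

After any base change the direct sum decomposition persists and $d$ remains a non-zero-divisor. By (1), the invariants are still the first summand. So the formation of $D$ commutes with base change, and its geometric fibres are $\mathbb P^1$. Fact 2 gives smoothness and properness. ∎

**Step 1: smooth equations define objects of $\mathcal H_g$.** Let $f\in X(S)$, with projection $\pi:C_f\to\mathbb P^1_S$ and involution $\tau z=-z-A$. We have
$$\pi_*\mathcal O_{C_f}=\mathcal O\oplus\mathcal O(-m)\,z. \tag{2}$$
So the geometric fibres have $h^0(\mathcal O)=1$ and $h^1(\mathcal O)=g$. They are separable over $\mathbb P^1$, since a smooth purely inseparable cover of $\mathbb P^1$ has genus zero. Thus $z-\tau z=\partial f/\partial z$ is nonzero on every fibre, and is a non-zero-divisor by fact 1. Formula (1), with $t=z$, gives $C_f/\tau=\mathbb P^1_S$, and likewise on each fibre.

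Each $\gamma\in\Gamma(S)$ gives an isomorphism $C_{f\circ\gamma}\to C_f$. It commutes with the involutions, because the coefficient of $z$ in $f\circ\gamma$ is $A\circ M+2h$. We obtain a morphism $[X/G]\to\mathcal H_g$.

**Step 2: every object locally has an equation.** By Lemma 1 and fact 4, we may assume that $S$ is affine and $D=\mathbb P^1_S$. The line bundle $\pi_*\mathcal O_C/\mathcal O$ has Euler characteristic $-g$ on the fibres, hence degree $-m$. After shrinking $S$, it is $\mathcal O(-m)$. Since $H^1(\mathbb P^1_S,\mathcal O(m))=0$, the extension splits as in (2).

Expanding $z^2$ gives $z^2=B-Az$ with $A\in V_m(S)$ and $B\in V_{2m}(S)$. So $C=C_f$ for some $f\in X(S)$. Both $z$ and $\tau z$ satisfy this equation, and subtraction gives
$$(z-\tau z)(z+\tau z+A)=0 .$$
The first factor is locally a unit multiple of $t-\tau t$, because $1,z$ and $1,t$ are both bases. Hence $\tau z=-z-A$.

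**Step 3: every isomorphism comes from a unique element of $G$.** Let $\varphi:C_f\to C_{f'}$ be an $S$-isomorphism commuting with the involutions. It induces an automorphism of the quotient $\mathbb P^1_S$, given locally on $S$ by a matrix $M$.

Once $M$ is chosen, $\varphi^*z$ is a section of $\pi^*\mathcal O(m)$. By (2) it is uniquely of the form
$$\varphi^*z=\beta z+h,\qquad \beta\in\mathcal O(S),\ h\in V_m(S).$$
Here $\beta$ is a unit, because $1,\varphi^*z$ is again a local basis.

The only freedom is to replace $M$ by $\lambda M$ for a unit $\lambda$, which multiplies $(\beta,h)$ by $\lambda^m$. So fppf locally we can arrange $\beta=1$, and this determines $\gamma=(M,h)$ exactly up to $\mu_m$. Then $\varphi$ is the restriction of $\gamma$. Finally, $f'\circ\gamma-f$ has degree at most one in $z$ and vanishes on $C_f$, so it is zero by (2). By uniqueness, the local classes of $\gamma$ glue to an element of $G(S)$.

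Steps 2 and 3 show that the morphism of stacks $[X/G]\to\mathcal H_g$ is locally essentially surjective and fully faithful. It is therefore an isomorphism. As $X$ and $G$ are smooth over $\mathbb Z$, the stack is algebraic and smooth, of relative dimension $(3g+5)-(g+6)=2g-1$. ∎

## 3. The discriminant: proof of (b)

We work over an algebraically closed field of characteristic two. Put $\Sigma=\mathbb A\setminus X$.

**The closed set $\Sigma$ is irreducible.** Every closed point of $T$ is cut out by $\ell=z+h=0$, for a nonzero linear form $\ell$ and some $h\in V_m$. These give local parameters at the point. Write
$$f=(z+h)^2+\tilde A\,(z+h)-\tilde B.$$
The point is a singular point of $C_f$ exactly when $\ell\mid\tilde A$ and $\ell^2\mid\tilde B$. So $\Sigma$ consists of the equations
$$(z+h)^2+\ell A_1(z+h)-\ell^2B_1. \tag{3}$$
Allowing $\ell=0$ adds nothing, since it has the same effect as $A_1=B_1=0$. Thus $\Sigma$ is the image of the affine space of all $(h,\ell,A_1,B_1)$, and is irreducible. This also gives Bertin's description of $\Sigma$ in his Theorem 3.6, as the closure of the equations (3) with $\ell,A_1,B_1\ne0$.

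**A resultant detects $\Sigma$ where $a_0\ne0$.** Put $Q=A_x^2B+B_x^2$ and $R=\operatorname{Res}_{m,4m-2}(A,Q)$. If $a_0\ne0$, then
$$A=a_0\prod_{i=1}^m(x-\alpha_iy),\qquad R=a_0^{4m-2}\prod_{i=1}^mQ(\alpha_i,1). \tag{4}$$
Since $\partial f/\partial z=A$, a singular point must lie over some $(\alpha_i:1)$. At the point of $C_f$ over it we have $z^2=B$, and hence
$$(\partial f/\partial x)^2=(A_xz+B_x)^2=Q .$$
So where $a_0\ne0$, the set $\Sigma$ is the zero set of $R$.

**One line of equations.** Let $f_c$ be given, in the chart $y=1$, by
$$A=x^{m-1}(x+1),\qquad B=cx^2+x .$$
Here $a_0=1$ and the roots of $A$ are $0$ and $1$, the latter simple. We have $B_x=1$, $B(0)=0$ and $A_x(1)=1$. So $Q(0)=1$ and $Q(1)=(c+1)+1=c$, and (4) gives
$$R(f_c)=c. \tag{5}$$

In particular, $R$ is nonzero and has a zero with $a_0\ne0$. The irreducible set $\Sigma$ therefore has codimension one. Let $\Delta$ be an irreducible polynomial defining it.

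The zeros of $R$ lie in $\Sigma\cup\{a_0=0\}$. By the Nullstellensatz, after rescaling $\Delta$, we have $R=a_0^\nu\Delta^e$ with $\nu\ge0$ and $e\ge1$. Then (5) reads $c=\Delta(f_c)^e$, which forces $e=1$. Hence
$$R=a_0^\nu\Delta. \tag{6}$$

**Lemma 2.** *A unit on $X\times\Gamma$ that equals $1$ on $X\times\{1\}$ is a power of $\det M$.*

*Proof.* The coordinate ring of $X\times\Gamma$ is a polynomial ring with the two irreducible polynomials $\Delta$ and $\det M$ inverted. So its units are $\kappa\,\Delta^j(\det M)^i$ with $\kappa$ constant. Setting $\gamma=1$ gives $\kappa=1$ and $j=0$. ∎

**The weights.** Since $X$ is $\Gamma$-stable, Lemma 2 applies to $\Delta(f\circ\gamma)/\Delta(f)$. So
$$\Delta(f\circ\gamma)=(\det M)^w\Delta(f)$$
for some integer $w$. Two substitutions in (4) and (6) determine $w$ and $\nu$.

- The substitution $y\mapsto\lambda y$ fixes $a_0$. It replaces $Q(\alpha_i,1)$ by $Q(\lambda\alpha_i,\lambda)=\lambda^{4m-2}Q(\alpha_i,1)$. Hence $w=m(4m-2)$.
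- The substitution $(x,y)\mapsto(\lambda x,\lambda y)$ fixes the $\alpha_i$. It multiplies $a_0$ by $\lambda^m$ and $Q$ by $\lambda^{4m}$. Hence $w+4m^2=m\nu+2w$, which gives $\nu=2$.

Thus $\Delta=R/a_0^2$. It has coefficients in $\mathbb F_2$ and is absolutely irreducible, so (b) holds over every field of characteristic two. ∎

## 4. The Picard group: proof of (c)

Work over $k$. By (b), the proof of Lemma 2 is valid over this field.

By (a), a line bundle on $\mathcal H_{g,k}$ is a $G$-linearised line bundle on $X$. The underlying bundle is trivial, because $X$ is affine and its coordinate ring is a localised polynomial ring. A linearisation of the trivial bundle is a unit $u$ on $X\times G$ satisfying
$$u(f,\gamma\gamma')=u(f,\gamma)\,u(f\circ\gamma,\gamma').$$
In particular $u(f,1)=1$. By Lemma 2, $u$ pulls back to $(\det M)^i$ on $X\times\Gamma$ for a unique $i$.

Conversely, $(\det M)^i$ satisfies this identity. It descends to $G$ exactly when it is trivial on the group scheme $\mu_m$. This means $\lambda^{2i}=1$ in $k[\lambda]/(\lambda^m-1)$, that is, $m\mid2i$.

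Changing the trivialisation by a unit $\kappa\Delta^j$ of $X$ changes $i$ by $jw$. Therefore
$$\operatorname{Pic}(\mathcal H_{g,k})\;\cong\;\{i\in\mathbb Z: m\mid 2i\}\,\big/\,m(4m-2)\mathbb Z .$$
This group is generated by $m/\gcd(m,2)$ and has order $(4m-2)\gcd(m,2)$. The order is $4g+2$ for $g$ even and $8g+4$ for $g$ odd. ∎

**Remark.** The same argument computes the Picard group over an algebraically closed field of any other characteristic. Put $P=A^2+4B$, and replace $a_0$ and $R$ by the coefficient of $x^{2m}$ in $P$ and $\operatorname{Res}_{2m,2m-1}(P,P_x)$. Use the line $A=0$, $P=(x^2-c)q(x)$, where $q$ is monic of degree $2m-2$ with distinct nonzero roots. The resultant has a simple zero at $c=0$, so again $e=1$. The substitution $y\mapsto\lambda y$ now gives $w=2m(2m-1)$, which equals $m(4m-2)$. So the Picard group is the same in every characteristic.
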